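\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{assumption}{Assumption}

\title{A short proof of the transform formula for inhomogeneous affine Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ackermann, Kruse \& Overbeck express the conditional Fourier-Laplace functional of an inhomogeneous affine Volterra process through a Riccati-Volterra equation. We give a short, self-contained proof of their theorem in its full generality. A quadratic inequality for one real number bounds the second moments. The Riccati-Volterra equation gives one identity at the terminal time, and the theorem follows by conditioning this identity. The proof needs no resolvent, Gronwall lemma, Burkholder-Davis-Gundy inequality, stochastic Fubini theorem or equation for forward processes. It also closes a gap in the moment estimate of the original preprint.
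\end{abstract}

\section*{Introduction}

This note concerns continuous solutions of the $d$-dimensional equation
\begin{equation}\label{eq:sve}
X_t=X_0+\int_0^tK(t,s)b(s,X_s)\,ds+\int_0^tK(t,s)\sigma(s,X_s)\,dW_s,\quad t\in[0,T],
\end{equation}
in which $b$ and $\sigma\sigma^T$ are affine in the state and the functions $K(t,\cdot)$ are merely bounded in $L^2$. It has two aims. The first, in Section~\ref{sec:mom}, is an elementary bound on the second moments of $X$. The second, in Section~\ref{sec:main}, is a short proof of the main result of Ackermann, Kruse \& Overbeck \cite[Theorem~2.1]{AKO}, which computes
\[
\EE\left[\exp\left(uX_T+\int_0^Tf(s)X_s\,ds\right)\,\bigg|\,\cF_t\right],\quad t\in[0,T],
\]
from a solution $\psi$ of a Riccati-Volterra equation. We restate that result as Theorem~\ref{thm:main}, with the same conclusions and slightly weaker hypotheses. All references to \cite{AKO} concern the preprint of December 2020. We have not compared it with the journal version.

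For convolution kernels and time-independent coefficients the theorem is due to Abi Jaber, Larsson \& Pulido \cite[Theorem~4.3]{ALP}, who compute the forward process $\EE[X_s|\cF_t]$ by means of a resolvent. In \cite{AKO} this computation is replaced by repeated substitution of the linear equation that the forward process solves. Two expressions for the exponent are first shown to agree at time zero, and a second calculation, based on the stochastic Fubini theorem, shows that their difference is constant. Both papers also need a moment bound. They obtain it from the Burkholder-Davis-Gundy inequality and a Gronwall lemma of Volterra type, which rests on the resolvent theory of Gripenberg, Londen \& Staffans \cite{GLS}.

We shorten both parts. For the moment bound we use that an affine diffusion coefficient grows only like $\|x\|^{1/2}$. The stochastic integral is then of lower order, and the kernel enters only through its $L^2$ bound. For the transform formula we observe that its proof reduces to a single identity between two random variables at time $T$. Tested against an event, this identity is an instance of the ordinary Fubini theorem. Conditional expectations are taken only afterwards, and their dynamics are never needed.

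The earlier argument closest to our second step works with the adjusted forward process, obtained by cutting off both integrals in \eqref{eq:sve} at an earlier time. For convolution kernels see Abi Jaber \& El Euch \cite{AE}, Abi Jaber \cite{AJ} and Bondi, Livieri \& Pulido \cite{BLP}. There the exponent is written in terms of this two-parameter process and its dynamics are identified by a stochastic Fubini argument. The cancellation produced by the Riccati-Volterra equation is the same as in \eqref{eq:duality} below, and we do not claim it as new. Among more recent transform formulas, Abi Jaber, Alfonsi \& Szulda \cite{AAS} treat square-root processes with scalar non-convolution kernels under a H\"older-type condition, Gnabeyeu, Pag\`es \& Rosenbaum \cite{GPR} treat scalar convolution equations with a measure in place of $f$, and G\"unther \& Overbeck \cite{GO} treat matrix-valued convolution equations. The moment estimates in \cite{AAS} and \cite{GO} go back to \cite[Lemma~3.1]{ALP}.

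That method of estimating moments does not cover all the kernels admitted in \cite{AKO}. It requires $\|K\|^2$ to have small integrals over short intervals (compare Zhang \cite[Lemma~2.1]{Zhang}), which is automatic for convolution kernels but not in general. Appendix~\ref{sec:app} shows that \cite[Lemma~1.2]{AKO}, stated for arbitrary coefficients of linear growth, can fail. The example is not affine and is not used in our proof, which confirms that \cite[Theorem~2.1]{AKO} holds as stated.

\bigskip

\textbf{Notation:}
We follow \cite{AKO}. The norm $\|\cdot\|$ is the Frobenius norm, $(\CC^d)^*$ is the space of complex row vectors, and $v^T$ is the transpose of $v$, without conjugation. We write $\mathbb S^d$ for the real symmetric $d\times d$ matrices. Norms in $L^p([0,T])$ are written $\|\cdot\|_{L^p}$. Identities between random variables hold almost surely. For fixed $t$ we take $\EE[X_s|\cF_t]$ jointly measurable in $(s,\omega)$, for instance by using a regular conditional law of the continuous path $X$.

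\section{Moment bounds for affine Volterra equations}\label{sec:mom}

Fix $T\in(0,\infty)$, $d,m\in\N$, a set $E\subseteq\R^d$ and a deterministic $X_0\in E$. Let $K\colon[0,T]^2\to\R^{d\times d}$, $b\colon[0,T]\times\R^d\to\R^d$ and $\sigma\colon[0,T]\times\R^d\to\R^{d\times m}$ be measurable. A continuous weak solution of \eqref{eq:sve} is a continuous adapted process $X$ satisfying \eqref{eq:sve} on some filtered probability space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},P)$ with the usual conditions, where $W$ is an $m$-dimensional $(\cF_t)$-Brownian motion. We make two assumptions.

\begin{assumption}\label{ass:kernel}
There is $\kappa\in(0,\infty)$ such that $\int_0^t\|K(t,s)\|^2ds\le\kappa$ for all $t\in[0,T]$.
\end{assumption}

\begin{assumption}\label{ass:affine}
There are bounded measurable functions $b^0\colon[0,T]\to\R^d$, $B\colon[0,T]\to\R^{d\times d}$ and $A^0,\dots,A^d\colon[0,T]\to\mathbb S^d$ such that, on $[0,T]\times\R^d$,
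\[
b(s,x)=b^0(s)+B(s)x,
\]
and such that $a(s,x):=A^0(s)+\sum_{i=1}^dA^i(s)x_i$ equals $\sigma(s,x)\sigma(s,x)^T$ whenever $x\in E$.
\end{assumption}

Both follow from the hypotheses of \cite[Theorem~2.1]{AKO}, which in addition ask for continuous coefficients and for linear growth on all of $\R^d$. By Assumption~\ref{ass:affine} there is $c\in(0,\infty)$ such that, for $s\in[0,T]$ and $x\in E$,
\begin{equation}\label{eq:growth}
\|b(s,x)\|^2\le c\,(1+\|x\|^2),\qquad
\|\sigma(s,x)\|^2=\tr a(s,x)\le c\,\sqrt{1+\|x\|^2}.
\end{equation}
The square root is what makes the next proof short. The stopping argument is that of \cite[Lemma~3.1]{ALP}, and the exponential weight is the classical device of Bielecki \cite{Bielecki}.

\begin{lemma}\label{lem:mom}
Under Assumptions \ref{ass:kernel} and \ref{ass:affine}, every $E$-valued continuous weak solution $X$ of \eqref{eq:sve} satisfies $\sup_{t\in[0,T]}\EE[\|X_t\|^2]<\infty$.
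\end{lemma}

\begin{proof}
Put $V_t=1+\|X_t\|^2$, $\lambda=6c\kappa$ and $\tau_n=\inf\{t\in[0,T]\colon V_t\ge n\}$, with $\inf\emptyset=\infty$. Let
\[
v_n(t)=\EE[V_t1_{\{t<\tau_n\}}],\qquad q_n=\sup_{t\in[0,T]}e^{-\lambda t}v_n(t)\le n.
\]
Fix $t$. On $\{t<\tau_n\}$ we may insert the factor $1_{\{s<\tau_n\}}$ into both integrals in \eqref{eq:sve}. We estimate the first integral by the Cauchy-Schwarz inequality and the second by the It\^o isometry. With \eqref{eq:growth} and Jensen's inequality this gives
\begin{align*}
v_n(t)&\le 3V_0+3c\kappa\int_0^tv_n(s)\,ds+3c\int_0^t\|K(t,s)\|^2\sqrt{v_n(s)}\,ds\\
&\le e^{\lambda t}\Big(3V_0+\frac12q_n+\frac\lambda2\sqrt{q_n}\Big).
\end{align*}
Since $q_n$ is finite, it follows that $q_n\le6V_0+\lambda\sqrt{q_n}$, and so $q_n\le12V_0+\lambda^2$. Each path is bounded and thus has $\tau_n=\infty$ for large $n$. By monotone convergence, $\EE[V_t]\le(12V_0+\lambda^2)e^{\lambda T}$.
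\end{proof}

\section{The conditional Fourier-Laplace functional}\label{sec:main}

For $v\in(\CC^d)^*$ put $A(s,v)=(vA^1(s)v^T,\dots,vA^d(s)v^T)$. This row vector is the linear part of the affine map $x\mapsto va(s,x)v^T$. The following statement contains \cite[Theorem~2.1]{AKO}.

\begin{theo}\label{thm:main}
Let Assumptions \ref{ass:kernel} and \ref{ass:affine} hold and let $X$ be an $E$-valued continuous weak solution of \eqref{eq:sve}. Let $u\in(\CC^d)^*$, $f\in L^1([0,T],(\CC^d)^*)$ and $\psi\in L^2([0,T],(\CC^d)^*)$ satisfy, for almost every $t\in[0,T]$,
\begin{equation}\label{eq:riccati}
\psi(t)=uK(T,t)+\int_t^T\Big(f(s)+\psi(s)B(s)+\frac12A(s,\psi(s))\Big)K(s,t)\,ds.
\end{equation}
Define
\begin{equation}\label{eq:Y}
\begin{split}
Y_t&=Y_0+\int_0^t\psi(s)\sigma(s,X_s)\,dW_s-\frac12\int_0^t\psi(s)a(s,X_s)\psi(s)^Tds,\\
Y_0&=uX_0+\int_0^T\Big(f(s)X_0+\psi(s)b(s,X_0)+\frac12\psi(s)a(s,X_0)\psi(s)^T\Big)ds.
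\end{split}
\end{equation}
Then, for every $t\in[0,T]$,
\begin{equation}\label{eq:rep}
Y_t=\EE\left[uX_T+\int_0^Tf(s)X_s\,ds\,\bigg|\,\cF_t\right]
+\frac12\int_t^T\psi(s)a(s,\EE[X_s|\cF_t])\psi(s)^Tds.
\end{equation}
Moreover, $\exp(Y)$ is a local martingale. Whenever it is a martingale,
\begin{equation}\label{eq:transform}
\EE\left[\exp\left(uX_T+\int_0^Tf(s)X_s\,ds\right)\,\bigg|\,\cF_t\right]=\exp(Y_t),\quad t\in[0,T].
\end{equation}
\end{theo}

\begin{proof}
1. For $h\in L^2([0,T],(\CC^d)^*)$ put
\[
I(h)=\int_0^Th(r)b(r,X_r)\,dr+\int_0^Th(r)\sigma(r,X_r)\,dW_r.
\]
By Lemma~\ref{lem:mom} and \eqref{eq:growth}, the second moments of $b(r,X_r)$ and $\sigma(r,X_r)$ are bounded in $r$. The Cauchy-Schwarz inequality and the It\^o isometry therefore show that $I$ is a bounded linear map into $L^2(P)$. Let $G(s)=f(s)+\psi(s)B(s)+\frac12A(s,\psi(s))$, which is integrable because $f\in L^1$ and $\psi\in L^2$. We claim that
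\begin{equation}\label{eq:duality}
D:=u(X_T-X_0)+\int_0^TG(s)(X_s-X_0)\,ds=I(\psi).
\end{equation}
Let $\Gamma\in\cF$. By the Riesz representation theorem there is $z\in L^2([0,T],\CC^d)$ with $\EE[1_\Gamma I(h)]=\int_0^Th(r)z(r)\,dr$ for all $h$. Taking for $h$ the rows of $K(s,\cdot)1_{[0,s]}$, we read \eqref{eq:sve} as
\[
\EE[1_\Gamma(X_s-X_0)]=\int_0^sK(s,r)z(r)\,dr,\quad s\in[0,T].
\]
Fubini's theorem and \eqref{eq:riccati} now give
\[
\EE[1_\Gamma D]=\int_0^T\Big(uK(T,r)+\int_r^TG(s)K(s,r)\,ds\Big)z(r)\,dr
=\int_0^T\psi(r)z(r)\,dr=\EE[1_\Gamma I(\psi)].
\]
The interchanges are allowed because $G$ is integrable, $\EE[\|X_s-X_0\|]$ is bounded in $s$, and $\int_0^s\|K(s,r)\|\|z(r)\|\,dr\le\sqrt\kappa\,\|z\|_{L^2}$. As $\Gamma$ was arbitrary, \eqref{eq:duality} follows.

\smallskip
2. Write
\[
H=uX_T+\int_0^Tf(s)X_s\,ds,\quad
M_t=\int_0^t\psi(s)\sigma(s,X_s)\,dW_s,\quad
Q_s=\tfrac12\psi(s)a(s,X_s)\psi(s)^T,
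\]
so that $Y_t=Y_0+M_t-\int_0^tQ_s\,ds$. The map
\[
x\mapsto f(s)x+\psi(s)b(s,x)+\tfrac12\psi(s)a(s,x)\psi(s)^T
\]
is affine with linear part $G(s)$. Hence $G(s)(X_s-X_0)$ is the difference of its values at $X_s$ and $X_0$, and the definition of $Y_0$ yields
\[
D=H+\int_0^T\psi(s)b(s,X_s)\,ds+\int_0^TQ_s\,ds-Y_0.
\]
The drift integral thus cancels in \eqref{eq:duality}, leaving
\begin{equation}\label{eq:terminal}
Y_0+M_T=H+\int_0^TQ_s\,ds,\qquad\text{that is,}\qquad Y_T=H.
\end{equation}
By Lemma~\ref{lem:mom} and \eqref{eq:growth} we have $\EE\int_0^T\|\psi(s)\|^2\|\sigma(s,X_s)\|^2ds<\infty$. So $M$ is a martingale and $\EE\int_0^T|Q_s|\,ds<\infty$. Conditioning \eqref{eq:terminal} on $\cF_t$ and subtracting $\int_0^tQ_s\,ds$, we obtain
\[
Y_t=\EE[H|\cF_t]+\int_t^T\EE[Q_s|\cF_t]\,ds.
\]
This is \eqref{eq:rep}, since $a(s,\cdot)$ is affine.

Finally, the complex bilinear bracket of $M$ is $\langle M,M\rangle_t=2\int_0^tQ_s\,ds$. It\^o's formula gives $de^{Y_t}=e^{Y_t}dM_t$, so $e^Y$ is a local martingale. If it is a martingale, then $e^{Y_t}=\EE[e^{Y_T}|\cF_t]=\EE[e^H|\cF_t]$, which is \eqref{eq:transform}.
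\end{proof}

\begin{remark}
Part 1 is the standard argument that a bounded linear map commutes with vector-valued integrals, a familiar route to stochastic Fubini theorems. Equation \eqref{eq:riccati} writes $\psi$ as a superposition of the functions $K(s,\cdot)1_{[0,s]}$, and \eqref{eq:sve} says that $I$ sends these, row by row, to $X_s-X_0$. So $I(\psi)$ is the same superposition of the increments $X_s-X_0$.
\end{remark}

\appendix

\section{An auxiliary example}\label{sec:app}

The bound of Lemma~\ref{lem:mom} is asserted in \cite[Lemma~1.2]{AKO} under Assumption~\ref{ass:kernel} for all continuous coefficients of linear growth. The following example shows that this is too general, so that the square root in \eqref{eq:growth} cannot simply be dropped.

\begin{propo}
Let $T=d=m=1$, $X_0=0$ and $b=0$. There are a kernel satisfying Assumption~\ref{ass:kernel} and a Lipschitz continuous $\sigma$ for which \eqref{eq:sve} has a continuous solution with $\sup_{t\in[0,1]}\EE[X_t^2]=\infty$.
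\end{propo}

\begin{proof}
For $n\ge0$ let $t_n=1-2^{-n}$ and $J_n=[t_n,t_{n+1})$. Let $\varphi_n$ be the tent function that vanishes outside $J_n$ and equals $1$ at its midpoint, so that $\|\varphi_n\|_{L^2}^2=|J_n|/3$. With $\gamma=6/5$ put
\[
\sigma(s,x)=x+\varphi_0(s),\qquad
K(t,s)=\gamma\sum_{n\ge1}\frac{\varphi_n(t)1_{J_{n-1}}(s)}{\|\varphi_{n-1}\|_{L^2}}.
\]
Then $\int_0^tK(t,s)^2ds\le3\gamma^2$ for all $t$. The variables $N_n=\|\varphi_n\|_{L^2}^{-1}\int_{J_n}\varphi_n(s)\,dW_s$ are independent and standard normal. Define
\[
\xi_0=1,\qquad\xi_n=\gamma N_{n-1}\xi_{n-1}\quad(n\ge1),\qquad X_t=\sum_{n\ge1}\xi_n\varphi_n(t).
\]
The process $X$ is adapted because $\xi_n$ is $\cF_{t_n}$-measurable. The sequence $\EE[|\xi_n|]=(\gamma\sqrt{2/\pi})^n$ is summable, since $2\gamma^2<\pi$. Hence $\xi_n\to0$ almost surely, and $X$ is continuous on $[0,1]$.

For $s\in J_n$, $n\ge0$, we have $\sigma(s,X_s)=\xi_n\varphi_n(s)$. Therefore, for $t\in J_n$ with $n\ge1$,
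\[
\int_0^tK(t,s)\sigma(s,X_s)\,dW_s=\gamma\varphi_n(t)\xi_{n-1}N_{n-1}=X_t.
\]
For $t\in J_0\cup\{1\}$ both $K(t,\cdot)$ and $X_t$ vanish. So $X$ solves \eqref{eq:sve}. At the midpoint $t$ of $J_n$, $n\ge1$, we have $\EE[X_t^2]=\EE[\xi_n^2]=\gamma^{2n}$, which is unbounded in $n$.
\end{proof}

For this kernel, $\sup_{t\in[r,1)}\int_r^tK(t,s)^2ds=3\gamma^2$ for every $r\in[0,1)$. The proof of \cite[Lemma~1.2]{AKO} uses that such suprema become small on short intervals, and this is the step that fails.

\end{document}
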